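\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\der}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{\large\bf Incomplete Lie Algebras and the Classification of\\
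$2+1$--Dimensional Resonant Wave Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach an incomplete Lie algebra to each $2+1$--dimensional system of
interacting waves whose resonances form an irreducible root system, with
arbitrary distinct group velocities and nonzero coupling constants, and we
determine the Lie algebra which it presents. For non--collinear velocities
this algebra is abelian, except for the classical $N$--wave system of type
$A_{n-1}$. There it is the algebra of $n\times n$ matrix differential
operators, up to an abelian summand. The algebra controls the linear part of
every formal zero--curvature connection, so that we obtain necessary and
sufficient conditions for a Lax representation of this kind. In particular,
the Three--Wave Resonant Interaction equations are generated with no
collinearity constraint on the velocities.

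\medskip
\noindent{\bf Key words}: prolongation Lie algebras, $N$--wave equations,
B\"acklund connections, root systems, Weyl algebra.
\end{abstract}

\section{Introduction}

The prolongation method of Wahlquist and Estabrook \cite{WE} turns the search
for a Lax pair into a problem about a Lie algebra of which only some
commutators are prescribed. The method can also be run backwards. One starts
from such an incomplete algebra and recovers field equations from the
structure equations of a connection \cite{Es,Ho,LS,PRS}. In $1+1$ dimensions
the Lie algebra presented by the prescribed commutators is known exactly for
several equations, among them the KdV and Landau--Lifshitz equations
\cite{vE,ILMT}. Igonin and Manno have extended the theory to connections of
any order \cite{IM}.

Much less is known in $2+1$ dimensions, where ordinary matrix zero--curvature
representations meet the obstruction found by Marvan \cite{Ma}. Morris and
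Tondo obtained spectral problems by modifying the prolongation forms
\cite{Mo,To}. Palese and Winterroth \cite{PW} took the inverse route and
generated the Three--Wave Resonant Interaction (3WRI) equations from an
incomplete algebra with eight generators. Their construction forces the three
group velocities to lie on a line. They note that this case is degenerate, and
indeed the system is then a family of $1+1$--dimensional ones. Later work on
spin and Toda systems \cite{Pa,PW2} constructs particular homomorphic images
of the incomplete algebras.

On the side of the equations, $N$--wave systems in $1+1$ dimensions exist for
every simple Lie algebra \cite{ZM,GGIK}. In $2+1$ dimensions an $n\times n$
Lax pair has long been known \cite{ZS,AH}, and Zakharov and Schulman related
additional conservation laws to the degeneracy of dispersion laws \cite{ZSch}.
Multidimensional equations for other simple Lie algebras have been formed by
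adding commuting $1+1$--dimensional flows \cite{Ge}.

The aim of this paper is to remove the constraint of \cite{PW} and to close
the resulting algebraic structures, for all irreducible root systems of rank
at least two. The velocities and coupling constants are left free, so that the
algebra itself decides which systems have a Lax representation. The Lax pairs
with a spectral parameter which come out are the known ones. What is new, to
our knowledge, is the exact determination of the algebras and the proof that
the list of systems is complete.

In Section \ref{s2} we determine the Lie algebra presented by the incomplete
structure (Theorem \ref{main}). We then show that it does not depend on an
{\em ansatz}: it gives the linear part of every formal B\"acklund connection,
and it gives the whole of every connection of Wahlquist--Estabrook type up to
an abelian ideal (Theorem \ref{univ}). In Section \ref{s3} we carry out the
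inverse procedure and apply it to the 3WRI equations. There we also identify
the eight--generator algebra of \cite{PW} as $\fsl_3[\lambda]\oplus\C^2$.

\section{Incomplete Lie algebras and B\"acklund connections}\label{s2}

We first fix the notation. All algebras are complex. Let $\Delta$ be a reduced
irreducible root system of rank at least two, and let $\fg\supset\fh$ be the
corresponding simple Lie algebra and Cartan subalgebra. We consider fields
$u_\al(x,y,t)$, $\al\in\Delta$, subject to
\begin{equation}\label{sys}
u_{\al,t}=v_\al u_{\al,x}+w_\al u_{\al,y}
+\frac12\sum_{\be+\ga=\al}\Gamma_{\be\ga}u_\be u_\ga .
\end{equation}
The constants $v_\al$, $w_\al$ and $\Gamma_{\be\ga}=\Gamma_{\ga\be}$ are only
required to satisfy
\begin{equation}\label{hyp}
\Gamma_{\be\ga}\neq0\iff\be+\ga\in\Delta,\qquad
v_\be\neq v_\ga\ \text{ for }\ga\neq\pm\be .
\end{equation}
We call $(v_\al,w_\al)$ the velocity of $u_\al$. If non--proportional roots
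have different velocities, the second condition holds after a linear change of
$x,y$. For $\ga\ne\pm\be$ we put $N_{\be\ga}=\Gamma_{\be\ga}/(v_\be-v_\ga)$.

Two roots are called {\em adjacent} if their difference is a root. {\em Every
root is a sum of two roots, and the adjacency graph is connected.} Indeed, let
$\al,\be$ be neither proportional nor orthogonal. After changing the sign of
$\be$ if necessary, $\ga=\al-\be$ is a root, and
$\al,\be,-\ga,-\al,-\be,\ga$ is a cycle in the graph. Both claims now follow
from irreducibility.

We write $\der=\der/\der s$ and denote by $\cW=\C[s][\der]$ the Weyl algebra.
Three known results will be used.
\begin{enumerate}
\item[(K1)] For a commutative algebra $R$, the universal central extension of
$\fg\otimes R$ is $\hat\fg_R=(\fg\otimes R)\oplus\Omega^1_R/dR$, with
$[\xi f,\eta g]=[\xi,\eta]fg+(\xi,\eta)\,\overline{f\,dg}$ and
$(\,,)$ the Killing form \cite{Ka}. For $R=\C[s]$ it is $\fg[s]$ itself.
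\item[(K2)] For a unital associative algebra $R$ and $n\geq3$, the universal
central extension of $\fsl_n(R)=[\fgl_n(R),\fgl_n(R)]$ has kernel $HC_1(R)$
\cite{KL,GS}. Now $\cW=[\der,\cW]$, and $HC_1(\cW)$ is a quotient of the
Hochschild group $HH_1(\cW)=0$ \cite{Sr}. Hence $\fgl_n(\cW)=\fsl_n(\cW)$ is
generated by its off--diagonal elements and is its own universal central
extension.
\item[(K3)] The equivariant maps $\fg\otimes\fg\to\fg$ are the multiples of the
bracket, unless $\fg=\fsl_n$, $n\geq3$. In that case they are spanned by the
bracket and by $\xi\circ\eta=\frac12(\xi\eta+\eta\xi)-\frac1n\tr(\xi\eta)$.
(By the multiplicity formula of \cite{PRV}, the dimension of this space is the
number of simple roots not orthogonal to the highest root.)
\end{enumerate}

\subsection{Closing the incomplete structure}

\begin{definition}
The {\em incomplete Lie algebra} of \eqref{sys} has generators $X,Y,T$ and
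$\chi_\al(f)$, the latter linear in $f\in\C[s]$, and the prescribed commutators
\begin{gather}
[X,Y]=[X,T]=[Y,T]=0,\label{R1}\\
[Y,\chi_\al(f)]=\chi_\al(f'),\qquad
[T-v_\al X-w_\al Y,\chi_\al(f)]=0,\label{R2}\\
(v_\be-v_\ga)[\chi_\be(f),\chi_\ga(g)]=\Gamma_{\be\ga}\,\chi_{\be+\ga}(fg).
\label{R3}
\end{gather}
The right side of \eqref{R3} is zero if $\be+\ga\notin\Delta$. We denote by
$\fL$ the Lie algebra with this presentation, and we put $\chi_\al=\chi_\al(1)$.
The {\em reduced algebra} $\fL^0$ has generators $X,T,\chi_\al$ and relations
$[X,T]=0$, $[T-v_\al X,\chi_\al]=0$ and \eqref{R3} with $f=g=1$.
\end{definition}

The commutators $[X,\chi_\al(f)]$ are left open, and so are
$[\chi_\al(f),\chi_{\ga}(g)]$ for $v_\ga=v_\al$. Both algebras are graded by the
root lattice, with $X,Y,T$ in degree zero. Relations \eqref{R3} are of Steinberg
type. The next lemma is the standard argument for such relations
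(cf.\ \cite{KL,BM}).

\begin{lemma}\label{l1}
In a Lie algebra graded by the root lattice, let $M_\al$, $\al\in\Delta$, be
subspaces of degree $\al$. Put $M_\nu=0$ for $\nu\notin\Delta\cup\{0\}$ and
$M_0=\sum_\al[M_\al,M_{-\al}]$. Assume that $[M_\be,M_\ga]=M_{\be+\ga}$ for all
roots $\ga\neq\pm\be$. Then $[M_\al,M_\al]=0$, and $I=M_0\oplus\bigoplus_\al M_\al$ is a
perfect subalgebra. A graded homomorphism of $I$ onto $\hat\fg_R$ or
$\fgl_n(\cW)$ which is injective on every $M_\al$, $\al\in\Delta$, is an
isomorphism.
\end{lemma}

\begin{proof}
Write $\al=\be+\ga$, so that $M_\al=[M_\be,M_\ga]$. By the Jacobi identity,
\[
[M_\al,M_\al]\subset[M_{\al+\be},M_\ga]+[M_\be,M_{\al+\ga}]=0 ,
\]
because in each bracket the two indices are neither equal nor opposite, and
their sum $2\al$ is not a root. For a root $\nu\ne\pm\al$ the Jacobi identity
gives $[[M_\nu,M_{-\nu}],M_\al]\subset M_\al$. For $\nu=\pm\al$ the same inclusion
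follows from $M_\al=[M_\be,M_\ga]$. Thus $I$ is a subalgebra, and it is clearly
perfect.

The kernel $K$ of the given homomorphism lies in $M_0$, so
$[K,M_\al]\subset K\cap M_\al=0$. Hence $I$ is a perfect central extension of a
universal central extension, by (K1) or (K2). Therefore $K=0$.
\end{proof}

Let $P_\al=\ad(T-v_\al X-w_\al Y)$. These are commuting derivations of $\fL$.

\begin{lemma}\label{l2}
The subspaces $M_\al=\C[\ad X]\,\chi_\al(\C[s])$ of $\fL$ satisfy the hypothesis
of Lemma \ref{l1}. The subalgebra $I$ is an ideal, and
$\fL=\C X\oplus\C Y\oplus\C T\oplus I$ as a vector space. The same holds in
$\fL^0$, with $M_\al=\C[\ad X]\chi_\al$ and without $Y$.
\end{lemma}

\begin{proof}
The space $M_\be$ is stable under $\ad X$ and $\ad Y$ and is killed by $P_\be$.
On it $P_\ga=(v_\be-v_\ga)\ad X+(w_\be-w_\ga)\ad Y$. Hence
$M_\be=\C[P_\ga]\chi_\be(\C[s])$ for each $\ga\neq\pm\be$. Since $P_\ga$ kills
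$M_\ga$ and $P_\be$ kills $M_\be$, applying $P_\ga^kP_\be^l$ to \eqref{R3} gives
\begin{equation}\label{prop}
[P_\ga^k\chi_\be(f),P_\be^l\chi_\ga(g)]
=N_{\be\ga}\,P_\ga^kP_\be^l\chi_{\be+\ga}(fg).
\end{equation}
The left sides span $[M_\be,M_\ga]$ and the right sides span $M_{\be+\ga}$. The
subalgebra $I$ contains all $\chi_\al(f)$ and is stable under $X,Y,T$. It is
therefore the ideal generated by the $\chi_\al(f)$, and $\fL/I=\C^3$. For
$\fL^0$, omit $Y$ and take $f=g=1$.
\end{proof}

The structure of $\fL$ depends on four conditions. They concern the couplings,
the existence of a spectral parameter, and the position of the velocities on a
line or on a multilateral.
\begin{enumerate}
\item[(C)] $v_{-\al}=v_\al$ for all $\al$, and $\fg$ has nonzero root vectors
$E_\al$ with $[E_\be,E_\ga]=N_{\be\ga}E_{\be+\ga}$ whenever $\be+\ga\in\Delta$.
\item[(S)] There are $a,b\in\fh$ with $\al(a)\neq0$ and $v_\al=\al(b)/\al(a)$
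for all $\al$.
\item[(L)] There are constants $p,q$ with $w_\al=p+qv_\al$ for all $\al$.
\item[(M)] $\Delta=\{\epsilon_i-\epsilon_j\}$ is of type $A_{n-1}$, and there are
constants $b_1,\dots,b_n$ and distinct constants $a_1,\dots,a_n$ with
\[
w_\al=b_i-a_iv_\al=b_j-a_jv_\al\qquad\text{for }\al=\epsilon_i-\epsilon_j .
\]
\end{enumerate}
Condition (M) says that the velocities are the pairwise intersections of $n$
lines. It excludes (L), since each of these lines contains two distinct
velocities.

\begin{theorem}\label{main}
Under the hypothesis \eqref{hyp}, exactly one of the following cases occurs.
\begin{enumerate}
\item {\rm(C)} and {\rm(M)} hold, and $\fL\cong\fgl_n(\cW)\oplus\C^3$.
\item {\rm(C)}, {\rm(L)} and {\rm(S)} hold, and
$\fL\cong(\C\der\ltimes\hat\fg_{\C[\lambda,s]})\oplus\C^2$.
\item {\rm(C)} and {\rm(L)} hold, {\rm(S)} fails, and
$\fL\cong(\C\der\ltimes\fg[s])\oplus\C^2$.
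\item {\rm(C)} fails, or both {\rm(L)} and {\rm(M)} fail. Then all
$\chi_\al(f)$ vanish and $\fL\cong\C^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Steps 1--4 we assume that some $\chi_\al(f)$ is nonzero, and we derive (C)
and one of (L), (M). This proves the assertion in case 4. Step 5 gives the
isomorphisms.

\smallskip
{\em Step 1: the coupling constants.}
If $\chi_\be=0$, then \eqref{R3} gives $\chi_\al(f)=0$ for all $\al$ adjacent to
$\be$, and hence for all $\al$. So every $\chi_\al$ is nonzero. By Lemma \ref{l1},
applied to the lines $\C\chi_\al$, these elements generate a finite--dimensional
perfect algebra $\fg'=\fg'_0\oplus\bigoplus\C\chi_\al$.

An element of $\fg'_0$ acts on $\chi_\al$ by a scalar $c_\al$, and
$c_{\be+\ga}=c_\be+c_\ga$ whenever $\be+\ga\in\Delta$. Comparing $\al=\be+\ga$
with $\be=\al+(-\ga)$ gives $c_{-\ga}=-c_\ga$. Induction on the height then gives
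$c_\al=\al(h)$ for some $h\in\fh$. We obtain a linear map $\fg'_0\to\fh$ whose
kernel $Z$ is central in $\fg'$.

A nonzero graded ideal of $\fg'/Z$ contains one $\chi_\al$, hence all of them.
The radical is graded, being stable under derivations, and $\fg'/Z$ is perfect.
So $\fg'/Z$ is semisimple. The derivations which define the grading are then
inner, so $\fg'_0/Z\cong\fh$ is a Cartan subalgebra with root system $\Delta$.
Thus $\fg'/Z\cong\fg$, and $Z=0$ by Whitehead's lemma. In particular
$[\chi_\al,\chi_{-\al}]\neq0$, and \eqref{R3} forces $v_{-\al}=v_\al$. This proves
(C). We identify $\fg'$ with $\fg$ and $\chi_\al$ with $E_\al$.

Put $F_\al=[X,E_\al]$. Since $[Y,E_\al]=0$, formula \eqref{prop} gives
\begin{equation}\label{F}
(v_\be-v_\ga)[F_\be,E_\ga]=N_{\be\ga}(v_{\be+\ga}-v_\ga)F_{\be+\ga},
\qquad\be+\ga\in\Delta .
\end{equation}
So the $F_\al$ are either all zero or all nonzero.

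\smallskip
{\em Step 2: if all $F_\al$ vanish, then {\rm(L)} holds and
$M_\al=\chi_\al(\C[s])$.}
Let $\al=\be+\ga$. The derivation $P_\ga$ kills $E_\be$ and $\chi_\ga(f)$, hence
also $\chi_\al(f)$. Subtracting $P_\al\chi_\al(f)=0$ we get
\[
[X,\chi_\al(f)]=-\frac{w_\al-w_\ga}{v_\al-v_\ga}\,\chi_\al(f') .
\]
Thus $M_\al=\chi_\al(\C[s])$. Taking $f=s$, we see that the quotient has the same
value on all edges of the adjacency graph which meet at $\al$. By connectedness
it is a constant $q$, and then $w_\al-qv_\al$ is constant too.

\smallskip
{\em Step 3: if all $F_\al$ are nonzero, then {\rm(S)} holds.}
The algebra $\fL^0$ is also graded by the number of letters $X,T$. Let $V$ be
the image in $\fL$ of its component with one such letter. This is a
$\fg$--module. By Lemma \ref{l2} it is spanned by $X$, $T$, the $F_\al$ and the
$[F_\al,E_{-\al}]$. So $V$ is finite--dimensional, and its homogeneous components
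of nonzero root degree are the lines $\C F_\al$.

By \eqref{F} and connectedness, $F_\al$ has $\fh$--weight $\al+\mu$ with $\mu$
independent of $\al$. For reasons of degree, $[E_\al,F_\al]=0$ and
$(\ad E_{-\al})^3F_\al=0$. If $H_\al$ is the coroot, $\fsl_2$--theory gives
$2+\mu(H_\al)\leq2$. The same holds for $-\al$, so $\mu=0$.

Let $\delta$ be the highest root. Then $F_\delta$ is a highest weight vector of
weight $\delta$. Hence there is an injective equivariant map $\iota:\fg\to V$
with $\iota(E_\delta)=F_\delta$, and it preserves degrees. The module
$V/\iota(\fg)$ lies in degree zero, so it is trivial. By complete reducibility
$V=\iota(\fg)\oplus V^\fg$, and both summands are graded. We may therefore write
\begin{equation}\label{split}
X=\iota(a)+X_0,\qquad T=\iota(b)+T_0,\qquad a,b\in\fh,\quad X_0,T_0\in V^\fg .
\end{equation}
Now $F_\al=\al(a)\iota(E_\al)$ shows that $\al(a)\neq0$, and
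$[T-v_\al X,E_\al]=0$ gives $\al(b)=v_\al\al(a)$.

\smallskip
{\em Step 4: in the situation of Step 3, {\rm(L)} or {\rm(M)} holds.}
By (C) and Lemma \ref{l1}, the Lie algebra presented by \eqref{R3} alone is
$\fg[s]$. Hence there is an equivariant map $\kappa:\fg\to\fL$ with
$\kappa(E_\al)=\chi_\al(s)$. The module $\fg+[V,\kappa(\fg)]$ is
finite--dimensional, so it has an equivariant projection $\pi$ onto $\fg$. By
Schur's lemma there are constants $p,q$ with
\[
\pi[T_0,\kappa(\eta)]=p\,\eta,\qquad\pi[X_0,\kappa(\eta)]=-q\,\eta
\qquad(\eta\in\fg).
\]
By (K3) there are constants $c,\hbar$ with
\[
\pi[\iota(\xi),\kappa(\eta)]=c\,[\xi,\eta]+\hbar\,\xi\circ\eta ,
\]
where the last term is absent unless $\fg=\fsl_n$. Relations \eqref{R2} give
$[T-v_\al X,\kappa(E_\al)]=w_\al E_\al$. We insert \eqref{split}, apply $\pi$ and
use $\al(b-v_\al a)=0$:
\[
w_\al E_\al=(p+qv_\al)E_\al+\hbar\,(b-v_\al a)\circ E_\al .
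\]
If the last term is absent or $\hbar=0$, this is (L). Otherwise let
$\al=\epsilon_i-\epsilon_j$. The $i$--th and $j$--th entries of the diagonal matrix
$b-v_\al a$ are equal, so
\[
w_\al=(\hbar b_k+p)-(\hbar a_k-q)v_\al\qquad\text{for }k=i,j .
\]
The numbers $\hbar a_k-q$ are distinct, so (M) holds.

\smallskip
{\em Step 5: the isomorphisms.}
Let $z_1,z_2,\dots$ be a basis of the abelian summand. Assume (C) and (M), and
put $a=\diag(a_i)$, $b=\diag(b_i)$. Consider
\begin{equation}\label{model}
\chi_\al(f)\mapsto fE_\al,\quad X\mapsto a\der+z_1,\quad
T\mapsto b\der+z_2,\quad Y\mapsto\der+z_3 .
\end{equation}
For $\al=\epsilon_i-\epsilon_j$ the entries $i$ and $j$ of $b-v_\al a-w_\al$ vanish.
This gives the second relation in \eqref{R2}, and the other relations are
immediate. The element $(\ad X)^k\chi_\al(s^r)$ is sent to
\[
\bigl((a_i-a_j)^ks^r\der^k+\text{terms of lower order in }\der\bigr)E_\al .
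\]
These images form a basis of $\cW E_\al$, so $M_\al$ is mapped bijectively onto
$\cW E_\al$. By Lemma \ref{l1}, $I\cong\fgl_n(\cW)$. The induced map
$\fL/I\to\C^3$ is bijective too, which proves case 1.

Assume (C), (L) and (S), and consider
\[
\chi_\al(f)\mapsto fE_\al,\quad X\mapsto\lambda a-q\der+z_1,\quad
T\mapsto\lambda b+p\der+z_2,\quad Y\mapsto\der .
\]
The relations hold because $\lambda\,d\lambda$ is exact and
$\al(b-v_\al a)=0$. The images $(\al(a)\lambda-q\der)^k(s^r)\,E_\al$ of the
elements $(\ad X)^k\chi_\al(s^r)$ form a basis of $\C[\lambda,s]E_\al$, and these
spaces generate $\hat\fg_{\C[\lambda,s]}$. Case 2 follows as before.

In case 3 use the last formulae with $a=b=0$. They show that $\chi_\al\ne0$.
Since (S) fails, Step 3 shows that all $F_\al$ vanish, and Step 2 gives
$M_\al=\chi_\al(\C[s])$. Lemma \ref{l1} applies once more.
\end{proof}

\begin{corollary}\label{red}
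If {\rm(C)} and {\rm(S)} hold, then $\fL^0\cong\fg[\lambda]\oplus\C^2$.
\end{corollary}

\begin{proof}
Send $\chi_\al$ to $E_\al$, $X$ to $\lambda a+z_1$ and $T$ to $\lambda b+z_2$. Then
$(\ad X)^k\chi_\al$ goes to $\al(a)^k\lambda^kE_\al$, and Lemmas \ref{l1} and
\ref{l2} apply.
\end{proof}

\begin{remark}
Type $A$ is singled out by the symmetric product in (K3). This product allows
the commuting variables $\lambda,s$ of case 2 to be deformed into the generators
$\der,s$ of $\cW$. Type $A$ plays a similarly special role in the theory of
deformed double current algebras \cite{GY}.
\end{remark}

\subsection{Effective B\"acklund connections}

The functions $\der_x^m\der_y^ru_\al$ are fibre coordinates on the infinite
prolongation of \eqref{sys}. We write $u_\al^{(r)}=\der_y^ru_\al$ and denote the
total derivatives by $D_x,D_y,D_t$. The use of formal series with Lie algebra
coefficients, and of gauge normal forms, follows the $1+1$--dimensional theory
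of \cite{ILMT,IM}.

\begin{definition}\label{conn}
Let $\fk$ be any Lie algebra. By a {\em series} we mean a formal power series in
the $\der_x^m\der_y^ru_\al$ with coefficients in $\fk$, such that $m$ is bounded
in each homogeneous part. No bound is imposed on $r$. A {\em formal B\"acklund
connection} is a form $\om=\cX dx+\cY dy+\cT dt$ whose components are series
satisfying
\begin{gather}
D_y\cX-D_x\cY+[\cX,\cY]=0,\qquad D_y\cT-D_t\cY+[\cT,\cY]=0,\label{zy}\\
D_t\cX-D_x\cT+[\cX,\cT]=0 .\label{zt}
\end{gather}
The gauge transformations are the $\exp G$, where $G$ is a series without
constant term. A connection is {\em effective} if its linear terms cannot be
removed by a gauge transformation.
\end{definition}

A connection without linear terms imposes no condition on the fields to first
order. Effectiveness is thus a minimal requirement for a Lax representation.

Put $\tilde u_\al=\sum_ru_\al^{(r)}s^r/r!$ and
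$U_\al=\chi_\al(\tilde u_\al)=\sum_ru_\al^{(r)}\chi_\al(s^r)/r!$, and define
\begin{equation}\label{omL}
\om_\fL=Xdx+Ydy+Tdt+\sum_\al U_\al\,(dx+v_\al dt).
\end{equation}

\begin{theorem}\label{univ}
The form $\om_\fL$ is a formal B\"acklund connection. For any formal B\"acklund
connection $\om$ with coefficients in $\fk$, the following statements hold.
\begin{enumerate}
\item There is a unique homomorphism $\rho:\fL\to\fk$ such that $\om$ is gauge
equivalent to $\rho(\om_\fL)$ plus terms of degree at least two.
\item If $\om$ contains no $x$--derivatives, then
\[
\om=\rho(\om_\fL)+\sum_{\al>0}Q_\al\,(dx+v_\al dt),
\]
where $Q_\al$ is bilinear in the $u_\al^{(r)}$ and the $u_{-\al}^{(r')}$. The
coefficients of the $Q_\al$ lie in an abelian ideal of the algebra generated by
the coefficients of $\om$, and this ideal commutes with $\rho(I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $X,Y,T\in\fk$ be the constant terms of $\cX,\cY,\cT$, and let superscripts
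denote the other homogeneous parts. In degree zero the equations are \eqref{R1}.
Put $\nabla_x=D_x-\ad X$, $\nabla_y=D_y-\ad Y$ and $\nabla_t=D^0_t-\ad T$, where
$D^0_t$ is the total derivative for the linear part of \eqref{sys}.

A gauge transformation adds $\nabla_xG^1$ to $\cX^1$. The operator $\nabla_x$
raises the $x$--order of a nonzero linear series by exactly one. By descending
induction on the order we can remove all $x$--derivatives from $\cX^1$, and the
resulting $\cX^1$ is unique. We write it as $\sum U_\al$, which defines elements
$\chi_\al(f)\in\fk$.

In degree one, \eqref{zy} gives $\nabla_x\cY^1=\nabla_y\cX^1$. The right side has
$x$--order zero. Hence $\cY^1=0$ and $\nabla_yU_\al=0$, which is the first relation
in \eqref{R2}. Equation \eqref{zt} gives
\[
\nabla_x\Bigl(\cT^1-\sum v_\al U_\al\Bigr)=\sum(\nabla_t-v_\al\nabla_x)U_\al
=\sum\bigl(w_\al D_yU_\al-[T-v_\al X,U_\al]\bigr).
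\]
Both sides vanish for the same reason. So $\cT^1=\sum v_\al U_\al$, and the second
relation in \eqref{R2} holds.

If $v_\be=v_\ga$, relation \eqref{R3} is empty. Let $v_\be\neq v_\ga$. The part of
\eqref{zt} which is bilinear in the derivatives of $u_\be$ and of $u_\ga$ reads
\begin{equation}\label{quad}
\nabla_x\cT^2_{\be\ga}-\nabla_t\cX^2_{\be\ga}
=\Gamma_{\be\ga}\chi_{\be+\ga}(\tilde u_\be\tilde u_\ga)
-(v_\be-v_\ga)[U_\be,U_\ga].
\end{equation}
Let $K$ be the space of such bilinear series without $x$--derivatives. The space
of all of them is $K[\xi_1,\xi_2]$, where $\xi_1,\xi_2$ differentiate the two
factors in $x$. On this space
\[
\nabla_x=\xi_1+\xi_2-A,\qquad\nabla_t=v_\be\xi_1+v_\ga\xi_2-B,
\]
with $A,B$ commuting endomorphisms of $K$. Substitute
$\xi_1=(B-v_\ga A)/(v_\be-v_\ga)$ and $\xi_2=A-\xi_1$. This defines a projection
$K[\xi_1,\xi_2]\to K$ which kills the images of $\nabla_x$ and $\nabla_t$. The
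right side of \eqref{quad} lies in $K$, so it is zero. Its coefficients are the
relations \eqref{R3}. This proves statement 1.

For $\om_\fL$ itself, equations \eqref{zy} follow from \eqref{R1} and the first
relation in \eqref{R2}. Equation \eqref{zt} has no terms of degree above two, and
the computations just made show that it holds.

\smallskip
2. The terms with $x$--derivatives in \eqref{zy} and \eqref{zt} give $\cY=Y$ and
\[
\der\cT/\der u_\al^{(r)}=v_\al\,\der\cX/\der u_\al^{(r)} .
\]
By cross--differentiation, no monomial of $\cX$ or $\cT$ contains two fields with
different values of $v$. What remains of \eqref{zt} is
\[
\sum_{\al,r}\frac{\der\cX}{\der u_\al^{(r)}}
\Bigl(w_\al u_\al^{(r+1)}+\frac12\sum_{\be+\ga=\al}\Gamma_{\be\ga}
D_y^r(u_\be u_\ga)\Bigr)+[\cX,\cT]=0 .
\]
We sort its monomials by the pairs $\pm\al$ which they involve.

Monomials with three pairs come only from the terms containing $\Gamma$. Let
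$\al=\be+\ga$, and let $\sigma$ be a nonconstant monomial of
$\der\cX/\der u_\al^{(r)}$. It contains only $u_{\pm\al}$ and their
$y$--derivatives. The monomial $\sigma\,u_\be^{(r)}u_\ga$ can arise from another
term only if $\sigma$ is linear, say $\sigma=u_{\varepsilon\al}^{(r')}$ with
$\varepsilon=\pm1$, and $\varepsilon\al+\ga=\pm\be$ or $\varepsilon\al+\be=\pm\ga$.
This forces $\varepsilon=-1$. Hence all other $\sigma$ have coefficient zero, and
$\om$ has the stated form. Let $C_\al=C_{-\al}$ be the span of the coefficients of
$Q_\al$. The coefficient of $u_{-\al}^{(r')}u_\be^{(r)}u_\ga$ gives
\begin{equation}\label{CC}
C_\al\subset C_\be+C_\ga\qquad(\al=\be+\ga).
\end{equation}

Now let $\nu\neq\pm\al$ be any root. The monomials of degree three and four with
two pairs show that $C_\al$ commutes with $C_\nu+\chi_\nu(\C[s])$. The quadratic
monomials with one pair, together with \eqref{zy}, show that $C_\al$ is stable
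under $P_\al$ and $\ad Y$. As in Lemma \ref{l2}, the space
$\hat C_\al=\C[\ad X]C_\al$ is stable under $X,Y,T$ and equals $\C[P_\nu]C_\al$.

The centralizer of $C_\nu+\chi_\nu(\C[s])$ is stable under $P_\nu$, so it contains
$\hat C_\al$. The centralizer of $\hat C_\al$ is stable under $\ad X$, so it
contains $\hat C_\nu+\rho(M_\nu)$. By \eqref{CC} and
$M_{\pm\al}=[M_{\pm\be},M_{\pm\ga}]$, it also contains these spaces for
$\nu=\pm\al$. Thus $\sum\hat C_\al$ is the required ideal.
\end{proof}

\begin{corollary}\label{class}
The system \eqref{sys} has an effective formal B\"acklund connection if and only
if it satisfies {\rm(C)} and one of {\rm(L)}, {\rm(M)}. In particular, if the
velocities are not collinear, there is none unless $\Delta$ is of type $A$.
Every effective connection involves $y$--derivatives of all orders, and its
coefficients span an infinite--dimensional space.
\end{corollary}

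\begin{proof}
By Theorem \ref{univ}, an effective connection has $\rho(I)\neq0$, and $\om_\fL$ is
effective if $I\ne0$. The criterion now follows from Theorem \ref{main}. Suppose
that $\rho(\chi_\al(f))=0$ for some $f\neq0$. Repeated application of $\ad\rho(Y)$
gives $\rho(\chi_\al)=0$, and then $\rho(I)=0$ as in Step 1. So for an effective
connection the $\rho(\chi_\al(s^r))$, $r\geq0$, are linearly independent. The
reduction of $\cX^1$ to normal form takes finitely many steps. Each step preserves
a bound on the $y$--order, and each preserves the finite dimensionality of the
span of the coefficients. Hence the original connection has neither property.
\end{proof}

\begin{remark}
The four--wave system of type $B_2$ and the six--wave system of type $G_2$ have
Lax pairs in $1+1$ dimensions \cite{GGIK}. By Corollary \ref{class}, no extension
\eqref{sys} of them with non--collinear velocities has an effective connection.
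This does not conflict with \cite{Ge}. The commuting operators constructed there
belong to an overdetermined system of several flows, of which the
multidimensional equation is a consequence.
\end{remark}

\section{The $(2+1)$--dimensional $N$--wave equations from incomplete Lie algebras}
\label{s3}

We now reverse the procedure and start from the algebra alone. On a
three--dimensional manifold consider the form
\[
\om=X\om^X+Y\om^Y+T\om^T+\sum_{\al,r}\chi_\al(s^r)\,\om^{\al,r} .
\]
Here $\om^X,\om^Y,\om^T$ form a real coframe, and the $\om^{\al,r}$ are arbitrary
complex $1$--forms. We impose the structure equation $d\om=\frac12[\om,\om]$.
The algebra $\fL$ has a grading in which $X,Y,T$ have degree $1$ and
$\chi_\al(s^r)$ has degree $-r$. In each such degree the structure equation is a
finite sum.

\begin{proposition}\label{inv}
In cases 1 and 2 of Theorem \ref{main}, the solutions of the structure equation
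are locally, in suitable coordinates, exactly the forms \eqref{omL} with $u_\al$
a solution of \eqref{sys}.
\end{proposition}

\begin{proof}
Put $\om^\al=\sum_r\om^{\al,r}s^r$ and $\theta_\al=\om^X+v_\al\om^T$. By Step 5 in the
proof of Theorem \ref{main}, the elements $X$, $Y$, $T$, $[X,\chi_\al(s^r)]$ and
$\chi_\al(s^r)$ are linearly independent modulo $M_0$. Their coefficients give the
exterior differential system
\begin{gather}
d\om^X=d\om^Y=d\om^T=0,\qquad\theta_\al\wedge\om^\al=0,\label{e1}\\
d\om^\al=(\om^Y+w_\al\om^T)\wedge\der\om^\al
+\frac12\sum_{\be+\ga=\al}N_{\be\ga}\,\om^\be\wedge\om^\ga .\label{e2}
\end{gather}
By \eqref{e1} there are local coordinates with $\om^X=dx$, $\om^Y=dy$, $\om^T=dt$,
and $\om^\al=\phi_\al\theta_\al$ for power series $\phi_\al$ in $s$. Since
$\theta_{-\al}=\theta_\al$, the component of the structure equation in $M_0$ then
vanishes.

The terms of \eqref{e2} which contain $dy$ give $\der_y\phi_\al=\der\phi_\al$. Hence
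$\phi_\al=\tilde u_\al$, with $u_\al=\phi_\al|_{s=0}$. Finally
$\theta_\be\wedge\theta_\ga=(v_\ga-v_\be)\,dx\wedge dt$, so the remaining terms are
\eqref{sys} and its $y$--derivatives.
\end{proof}

\begin{remark}
In case 1, let $\fL$ act on $\C^n[[s]]$ through \eqref{model}, with the $z_k$ acting
as zero. The $y$--component of $d\psi=\om\psi$ says that $\psi$ is the Taylor series
of $\Psi(x,y+s,t)$. The other two components are the classical pair \cite{ZS,AH}
\[
\Psi_x=a\Psi_y+\sum u_\al E_\al\Psi,\qquad
\Psi_t=b\Psi_y+\sum v_\al u_\al E_\al\Psi .
\]
No essentially smaller algebra can replace $\fgl_n(\cW)$ here. A Lie ideal of a
simple ring $R$ of characteristic zero is central or contains $[R,R]$ \cite{He}.
Applied to the matrix ring over $\cW$, this shows that for every effective
connection $\rho(I)$ is $\fgl_n(\cW)$ or its quotient by the scalars.
\end{remark}

We turn to the 3WRI equations
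\begin{equation}\label{3w}
u_{j,t}=v_ju_{j,x}+w_ju_{j,y}+i\,u_k^*u_l^* ,
\end{equation}
where $(j,k,l)$ runs over the cyclic permutations of $(1,2,3)$. The velocities
are real and the $v_j$ are distinct. Together with their conjugates, these
equations have the form \eqref{sys} with $\Delta=A_2$,
$\al_j=\epsilon_k-\epsilon_l$, $u_{\al_j}=u_j$ and $u_{-\al_j}=u_j^*$. Put
$\lambda_{jk}=v_jw_k-v_kw_j$. The constraint found in \cite{PW} is
$\lambda_{12}+\lambda_{23}=\lambda_{13}$.

\begin{corollary}
Equations \eqref{3w} are generated by their incomplete Lie algebra, in the sense
of Proposition \ref{inv}, for all values of $w_1,w_2,w_3$. Moreover, with
$\fg=\fsl_3$,
\[
\fL\cong
\begin{cases}
\fgl_3(\cW)\oplus\C^3&\text{if }\lambda_{12}+\lambda_{23}\neq\lambda_{13},\\
(\C\der\ltimes\hat\fg_{\C[\lambda,s]})\oplus\C^2&\text{if }
\lambda_{12}+\lambda_{23}=\lambda_{13}.
\end{cases}
\]
The incomplete algebra with eight generators of \cite{PW} presents
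$\fsl_3[\lambda]\oplus\C^2$.
\end{corollary}

\begin{proof}
We have $N_{\al_k,\al_l}=n_j$ and $N_{-\al_k,-\al_l}=-n_j$, where
$n_j=-i/(v_k-v_l)$. Let $e_{kl}$ be the matrix units. For any nonzero $n_j$,
condition (C) holds with
\[
E_{\al_j}=n_j\,e_{kl},\qquad E_{-\al_j}=\frac{n_kn_l}{n_j}\,e_{lk}.
\]
Condition (S) holds with $\al_j(a)=v_k-v_l$ and $\al_j(b)=v_j(v_k-v_l)$, since both
triples have sum zero. The number $\lambda_{12}+\lambda_{23}-\lambda_{13}$ is the
determinant with rows $(1,v_j,w_j)$. If it vanishes, (L) holds. If not, the
velocities are the vertices of a triangle, whose sides give (M). Now apply
Theorem \ref{main} and Proposition \ref{inv}.

The algebra of \cite{PW} has generators $\chi_1,\dots,\chi_8$ and relations
\begin{gather*}
[\chi_k,\chi_l]=n_j\chi_{j+3},\qquad[\chi_{k+3},\chi_{l+3}]=-n_j\chi_j,\\
[\chi_j,\chi_{k+3}]=[\chi_j,\chi_{l+3}]=0,\qquad
[\zeta_j,\chi_j]=[\zeta_j,\chi_{j+3}]=0,\qquad[\chi_7,\chi_8]=0 .
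\end{gather*}
Here $(n_1,n_2,n_3)=(i/\lambda_{23},-i/\lambda_{13},i/\lambda_{12})$ and
$(\zeta_1,\zeta_2,\zeta_3)=(\chi_7,\chi_8,\chi_7-\chi_8)$. Put
$\chi_j=\chi_{\al_j}$, $\chi_{j+3}=\chi_{-\al_j}$, $\chi_7=2T$ and $\chi_8=T-X$. The
relations become those of $\fL^0$ with $(v_1,v_2,v_3)=(0,1,-1)$. Conditions (C) and
(S) hold by the first part of the proof, and Corollary \ref{red} applies.
\end{proof}

\begin{remark}
In \cite{PW} the structure equations of $\fL^0$ are multiplied by a closed
$1$--form $\theta$. They are thus imposed only along the leaves of $\theta$. The
three characteristic directions are tangent to these leaves, which is the origin
of the collinearity constraint. By Corollary \ref{class}, an effective connection
which is flat in all three directions needs infinitely many independent
coefficients.
\end{remark}

\subsection{Conclusions}

We have determined the Lie algebra presented by the incomplete structure of every
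system \eqref{sys} satisfying \eqref{hyp}. Collinear velocities lead to current
algebras and occur for all root systems. Non--collinear velocities are compatible
with an effective connection only in type $A_{n-1}$, where they must be the
pairwise intersections of $n$ lines. The prescribed commutators then reconstruct
the whole algebra of matrix differential operators.

The non--existence statements concern the connections of Definition \ref{conn}.
These are translation invariant, are expanded at the zero solution, and have
finite order in $x$ in each degree. Systems with vanishing couplings, or with
coinciding velocities for non--proportional roots, are not treated here.

\begin{thebibliography}{99}\small

\bibitem{AH} M.J. Ablowitz, R. Haberman, Nonlinear evolution equations -- two and
three dimensions, {\em Phys. Rev. Lett.} {\bf 35} (1975) 1185.

\bibitem{BM} S. Berman, R.V. Moody, Lie algebras graded by finite root systems and
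the intersection matrix algebras of Slodowy, {\em Invent. Math.} {\bf 108} (1992) 323.

\bibitem{vE} H.N. van Eck, The explicit form of the Lie algebra of Wahlquist and
Estabrook. A presentation problem, {\em Indag. Math.} {\bf 45} (1983) 149.

\bibitem{Es} F.B. Estabrook, Moving frames and prolongation algebras,
{\em J. Math. Phys.} {\bf 23} (1982) 2071.

\bibitem{GS} Y. Gao, S. Shang, Universal coverings of Steinberg Lie algebras of small
characteristic, {\em J. Algebra} {\bf 311} (2007) 216; arXiv:math/0512188.

\bibitem{Ge} V.S. Gerdjikov, Riemann--Hilbert problems with canonical normalization
and families of commuting operators, arXiv:1204.2928.

\bibitem{GGIK} V.S. Gerdjikov, G.G. Grahovski, R.I. Ivanov, N.A. Kostov, $N$--wave
interactions related to simple Lie algebras. $\mathbb{Z}_2$--reductions and soliton
solutions, {\em Inverse Problems} {\bf 17} (2001) 999.

\bibitem{GY} N. Guay, Y. Yang, On deformed double current algebras for simple Lie
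algebras, arXiv:1608.02900.

\bibitem{He} I.N. Herstein, On the Lie and Jordan rings of a simple associative ring,
{\em Amer. J. Math.} {\bf 77} (1955) 279.

\bibitem{Ho} C. Hoenselaers, More prolongation structures, {\em Prog. Theor. Phys.}
{\bf 75} (1986) 1014.

\bibitem{ILMT} S. Igonin, J. van de Leur, G. Manno, V. Trushkov, Infinite--dimensional
prolongation Lie algebras and multicomponent Landau--Lifshitz systems associated with
higher genus curves, arXiv:1209.2999.

\bibitem{IM} S. Igonin, G. Manno, On Lie algebras responsible for zero--curvature
representations of multicomponent $(1+1)$--dimensional evolution PDEs,
arXiv:1703.07217.

\bibitem{Ka} C. Kassel, K\"ahler differentials and coverings of complex simple Lie
algebras extended over a commutative algebra, {\em J. Pure Appl. Algebra} {\bf 34}
(1984) 265.

\bibitem{KL} C. Kassel, J.-L. Loday, Extensions centrales d'alg\`ebres de Lie,
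{\em Ann. Inst. Fourier} {\bf 32} (1982) 119.

\bibitem{LS} R.A. Leo, G. Soliani, Incomplete algebras generating integrable nonlinear
field equations, {\em Phys. Lett. B} {\bf 222} (1989) 415.

\bibitem{Ma} M. Marvan, On zero--curvature representations of partial differential
equations, in {\em Differential Geometry and its Applications} (Opava, 1992), 103--122.

\bibitem{Mo} H.C. Morris, Prolongation structures and nonlinear evolution equations in
two spatial dimensions, {\em J. Math. Phys.} {\bf 17} (1976) 1870.

\bibitem{Pa} M. Palese, B\"acklund loop algebras for compact and non--compact nonlinear
spin models in $(2+1)$ dimensions, arXiv:math/0402114.

\bibitem{PW} M. Palese, E. Winterroth, Nonlinear $2+1$--dimensional field equations from
incomplete Lie algebra structures, arXiv:nlin/0311018.

\bibitem{PW2} M. Palese, E. Winterroth, Infinitesimal algebraic skeletons for a
$(2+1)$--dimensional Toda type system, arXiv:1310.4947.

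\bibitem{PRV} K.R. Parthasarathy, R. Ranga Rao, V.S. Varadarajan, Representations of
complex semi--simple Lie groups and Lie algebras, {\em Ann. of Math.} {\bf 85} (1967) 383.

\bibitem{PRS} F.A.E. Pirani, D.C. Robinson, W.F. Shadwick, {\em Local Jet Bundle
Formulation of B\"acklund Transformations}, Reidel, Dordrecht, 1979.

\bibitem{Sr} R. Sridharan, Filtered algebras and representations of Lie algebras,
{\em Trans. Amer. Math. Soc.} {\bf 100} (1961) 530.

\bibitem{To} G.S. Tondo, The eigenvalue problem for the three--wave resonant interaction
in $(2+1)$ dimensions via the prolongation structure, {\em Lett. Nuovo Cimento}
{\bf 44} (1985) 297.

\bibitem{WE} H.D. Wahlquist, F.B. Estabrook, Prolongation structures of nonlinear
evolution equations, {\em J. Math. Phys.} {\bf 16} (1975) 1.

\bibitem{ZM} V.E. Zakharov, S.V. Manakov, On the theory of resonance interactions of wave
packets in nonlinear media, {\em Zh. Eksp. Teor. Fiz.} {\bf 69} (1975) 1654.

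\bibitem{ZSch} V.E. Zakharov, E.I. Schulman, Degenerative dispersion laws, motion
invariants and kinetic equations, {\em Physica D} {\bf 1} (1980) 192.

\bibitem{ZS} V.E. Zakharov, A.B. Shabat, A scheme for integrating the nonlinear equations
of mathematical physics by the method of the inverse scattering problem. I,
{\em Funkts. Anal. Prilozhen.} {\bf 8}, no.~3 (1974) 43.

\end{thebibliography}

\end{document}
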